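\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage{amsfonts}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DontPrintSemicolon
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}

\title{Algebraic Invariants for Linear Hybrid Automata, One Loop at a Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Timed and hybrid models}
\keywords{Hybrid automata, algebraic invariants, matrix monoids, Zariski closure}
\nolinenumbers

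\begin{document}
\maketitle

\begin{abstract}
Majumdar, Ouaknine, Pouly and Worrell proved that the strongest algebraic
invariant of an unguarded linear hybrid automaton is computable. Their proof
reduces the problem to an algorithm for the Zariski closure of a matrix
semigroup, which in turn calls an algorithm for matrix groups. We give a short
proof that uses neither algorithm. It rests on an existence theorem: every
finitely generated monoid of matrices with algebraic entries contains a
Zariski-dense product of finitely many cyclic submonoids. It therefore suffices
to accelerate one loop after another until the result is inductive.
\end{abstract}

\section{Introduction}

To show that a system never reaches a bad state, one usually looks for an
invariant: a property that holds initially, survives every step, and excludes
the bad states. Polynomial equations are a natural language for such
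properties, since they can express conservation laws and can be manipulated
exactly. An algorithm that finds \emph{all} the polynomial equations satisfied
by the reachable states removes any need to guess.

This paper concerns that problem for \emph{unguarded linear hybrid automata}.
Such an automaton has finitely many locations and finitely many real variables.
The variables obey a linear differential equation while control rests in a
location. At any moment control may follow an edge, which applies an affine,
possibly singular, update. The strongest algebraic invariant is the Zariski
closure of the set of reachable states, taken location by location.

A single linear differential equation was treated by Rodr\'iguez-Carbonell and
Tiwari~\cite{CE05}. The general problem was solved by Majumdar, Ouaknine, Pouly
and Worrell~\cite{MOPW20}, whose proof is the last of three layers. They replace
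the continuous dynamics by discrete transitions and then call the algorithm of
Hrushovski, Ouaknine, Pouly and Worrell~\cite{HOPW} for affine programs. That
algorithm builds the closure of a matrix semigroup rank by rank, using exterior
algebra, a graph construction and constructible sets of generators. It extends,
and calls, the algorithm of Derksen, Jeandel and Koiran~\cite{DJK05} for matrix
groups, which computes quotients of algebraic groups and relies on Schur's
theorem on periodic linear groups. The group layer has since received other
treatments~\cite{NPSSW22,dG25,Zhou26}. For the semigroup layer we know of no
replacement, and recent work such as~\cite{ANSW26} still invokes it.

\textbf{Main results.}
\textbf{First,} we prove that a finitely generated monoid $M$ of algebraic
matrices has elements $g_1,\ldots,g_k$ such that
\[
  \cl{M}=\cl{g_1^*\cdots g_k^*},\qquad\text{where } g^*=\{I,g,g^2,\ldots\}
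\]
(Theorem~\ref{thm:flat}). We have not found this statement in the literature
when singular generators are allowed. \textbf{Second,} we deduce the main
theorem of~\cite{MOPW20} in full (Theorem~\ref{thm:main}).
Sections~\ref{sec:single}--\ref{sec:reduction} take the place of all three
layers. Beyond textbook material, they use only the computability of
multiplicative relations among algebraic numbers and, to read the initial sets,
of real radicals. We claim no complexity bound.

The saving comes from the fact that the $g_i$ need not be constructed. The
algorithm simply enumerates $M$, and it can recognise success because
inductiveness is decidable. The structure of $M$ thus enters only the
termination proof, where we may take a minimal counterexample and use the
Hilbert basis theorem non-effectively. Section~\ref{sec:single} handles one flow
and one loop, Section~\ref{sec:flat} proves the existence theorem and gives the
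algorithm, and Section~\ref{sec:reduction} applies it to hybrid automata.

Several ingredients are known, and we prove them only to be self-contained.
Lemma~\ref{lem:flow} condenses the discretisation by primes from~\cite{MOPW20}.
Closures of cyclic groups and semigroups, as in Lemma~\ref{lem:loop}, are
described in~\cite{DJK05,GS21}. The argument of Lemma~\ref{lem:group}, the
invertible case, appears in work on Holant problems; see~\cite[Sec.~4.2]{Zhou26}
and~\cite[Lemma~2.4]{Holant26}. The block encoding in
Section~\ref{sec:reduction} is from~\cite{HOPW}. Cutting a product into pieces
of equal rank and relating these to a group is a theme
of~\cite{HOPW,BHKST20,GLSW26}. Our induction on ideals is in the spirit of the
ideal chains for matrix semigroups due to Putcha and
Okni\'nski~\cite{Put83,Okn85}. Finally, trying sequences of loops until a fixed
point appears is the strategy of flat acceleration~\cite{BFLS05}. In those
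terms, we show that flat acceleration always succeeds for algebraic invariants.

\section{Examples}

\subsection{Oscillator}

The flow of $\dot x=-y$, $\dot y=x$ consists of the rotations of the plane.
Their entries are Laurent polynomials in $z=e^{it}$, so their complex Zariski
closure is unchanged if $z$ ranges over any other infinite subset of
$\Cx^\times$. Letting $z$ range over the powers of $2$ gives the powers of
\[
  B=\frac14\begin{pmatrix}5&3i\\-3i&5\end{pmatrix}.
\]
Polynomial equations therefore cannot distinguish the flow from a self-loop
labelled $B$.

\subsection{Oscillator with a reset}

Now add the reset $y:=0$, whose matrix is $h=\diag(1,0)$. A product of $B$'s and
$h$'s can alternate between the two arbitrarily often. However, $hB^jh$ is
always a multiple of $h$, so every product involving $h$ lies in
$B^*(\Cx h)B^*$. The powers $(hBh)^k=(5/4)^kh$, for $k\geq1$, are dense in the
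line $\Cx h$. Hence $B^*(hBh)^*B^*$ is dense in the monoid generated by $B$ and
$h$. The general proof follows this pattern: enter the image of a suitable
matrix $h$, act there by a group, and leave.

\section{Mathematical Background}\label{sec:math}

We write $\Qbar$ for the algebraic numbers and $\cl X$ for the complex Zariski
closure of $X$. Topological terms refer to the Zariski topology unless we say
otherwise. We use the following standard facts~\cite{CLO,Hum75}. Closed sets
satisfy the descending chain condition. A proper closed subset of an irreducible
variety has smaller dimension and has empty interior in the Euclidean topology
of that variety. Polynomial maps are continuous. For sets of matrices we have
$\cl{\cl X\cdot\cl Y}=\cl{XY}$, and this set is irreducible if $X$ and $Y$ are.
In particular, the closure of a monoid is a monoid. A closed subgroup $G$ of
$\GL_r(\Cx)$ is a Lie group; its identity component $G^\circ$ is irreducible,
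open in $G$, and of finite index.

Let $\Omega_s=\Cx\times(\Cx^\times)^s$. This is an irreducible affine variety,
whose polynomial functions are spanned by the monomials
$t^jz_1^{a_1}\cdots z_s^{a_s}$ with $j\in\N$ and $a\in\Z^s$. The functions
$t\mapsto t^je^{\lambda t}$ on $t\geq0$ are linearly independent for distinct
pairs $(j,\lambda)$. So are the sequences $k\mapsto k^j\lambda^k$ on $k\geq1$,
where $\lambda\neq0$. Consequently the following sets are dense in $\Omega_s$:
\begin{align}
 &\{(t,e^{\omega_1t},\ldots,e^{\omega_st}):t\geq0\}
 &&\text{if the $\omega_i$ are linearly independent over $\Q$,}\label{eq:cont}\\
 &\{(k,\mu_1^k,\ldots,\mu_s^k):k\geq1\}
 &&\text{if the $\mu_i$ are multiplicatively independent.}\label{eq:disc}
\end{align}

In algorithms, varieties are represented by equations over $\Qbar$. We use three
classical procedures.
\begin{description}
\item[Elimination~\cite{CLO,BW93}.] For complex varieties, one can decide
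  inclusion and compute finite unions, preimages and closures of images under
  polynomial maps, and generators of the vanishing ideal.
\item[Multiplicative relations~\cite{Mas88}.] Given nonzero
  $\lambda_1,\ldots,\lambda_m\in\Qbar$, one can compute a basis of the lattice
  $\{a\in\Z^m:\lambda_1^{a_1}\cdots\lambda_m^{a_m}=1\}$.
\item[Real radicals~\cite{BN93,Neu98}.] Given polynomials with real algebraic
  coefficients, one can compute generators of the ideal of real polynomials
  vanishing on their common real zeros.
\end{description}

For $S\subseteq\R^d$, let $\mathbf I(S)$ be the ideal of real polynomials
vanishing on $S$. A complex polynomial vanishes on $S$ exactly when its real and
imaginary parts do. Hence $\cl S$ is the complex zero set of $\mathbf I(S)$.
Conversely, $\mathbf I(S)$ is generated by the real and imaginary parts of any
generators of the vanishing ideal of $\cl S$.

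\section{Algebraic Invariants for Hybrid Automata}

We adopt the model of~\cite{MOPW20}. A \emph{linear hybrid automaton} in
dimension $d$ is a tuple $\mathcal A=(Q,A,E,T)$. Here $Q$ is a finite set of
locations and $E\subseteq Q\times\R^{d\times d}\times Q$ is a finite set of
edges. Each location $q$ carries a matrix $A_q\in\R^{d\times d}$ and a real
algebraic set $T_q\subseteq\R^d$ of initial states. All matrix entries, and the
coefficients of the equations for $T_q$, are algebraic. Affine updates and
affine differential equations are expressed, as usual, with an extra variable
equal to $1$.

The \emph{collecting semantics} is the least family of sets $S_q\subseteq\R^d$
satisfying
\[
  T_q\subseteq S_q,\qquad
  e^{A_qt}S_q\subseteq S_q\ \ (t\geq0),\qquad
  BS_p\subseteq S_q\ \ \bigl((p,B,q)\in E\bigr).
\]
Let $V_q\subseteq\R^d$ be the zero set of $\mathbf I(S_q)$, that is, the real
Zariski closure of $S_q$. By continuity the sets $V_q$ satisfy the same
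inclusions, so they form the strongest inductive algebraic invariant of
$\mathcal A$. Our goal is the following.

\begin{theorem}[\cite{MOPW20}]\label{thm:main}
From a linear hybrid automaton one can compute, for every location $q$, the
variety $V_q$, in the form of a finite set of generators of $\mathbf I(S_q)$.
\end{theorem}

\section{Linear Continuous Dynamics and Single Loops}\label{sec:single}

Flows and loops are both parametrised by the varieties $\Omega_s$. This lets us
turn a flow into a loop, and compute the closure of a loop.

\begin{lemma}\label{lem:flow}
Given $A\in\Qbar^{d\times d}$, one can compute $B\in\Qbar^{d\times d}$ such that
$\cl{\{B^k:k\geq1\}}=\cl{\{e^{At}:t\geq0\}}$.
\end{lemma}
\begin{proof}
The Jordan form gives $e^{At}=\sum_\lambda e^{\lambda t}p_\lambda(t)$, where
$\lambda$ ranges over the eigenvalues and the $p_\lambda$ are matrices over
$\Qbar[t]$. Compute a $\Z$-basis $\omega_1,\ldots,\omega_s$ of the additive group
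generated by the eigenvalues, by linear algebra on their coordinates in a number
field. Expanding each $\lambda$ in this basis yields a polynomial map $\Phi$ on
$\Omega_s$, with algebraic coefficients, such that
$e^{At}=\Phi(t,e^{\omega_1t},\ldots,e^{\omega_st})$. The identity
\[
  \Phi(t,z)\,\Phi(t',z')=\Phi(t+t',z_1z_1',\ldots,z_sz_s')
\]
holds when both arguments lie in the dense set~\eqref{eq:cont}, so it holds
everywhere. Put $B=\Phi(1,\mu_1,\ldots,\mu_s)$, where the $\mu_i$ are the first
$s$ primes. Then $B^k=\Phi(k,\mu_1^k,\ldots,\mu_s^k)$. By~\eqref{eq:cont}
and~\eqref{eq:disc}, both closures in the statement equal $\cl{\Phi(\Omega_s)}$.
\end{proof}

\begin{lemma}\label{lem:loop}
Given a number field $\K$ and $n\geq1$, one can compute $N\geq1$ with the
following property. For every $g\in\K^{n\times n}$, the variety
$C_g=\cl{\{g^{Nk}:k\geq1\}}$ is irreducible, is computable from $g$, and
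contains $I$ if $g$ is invertible. In particular
$\cl{g^*}=\bigcup_{0\leq j<N}\cl{g^j(\{I\}\cup C_g)}$ is computable.
\end{lemma}
\begin{proof}
The eigenvalues of $g$ lie in a common field of degree at most $n!\,[\K:\Q]$
over $\Q$. Let $N\geq n$ be a common multiple of the orders of the finitely many
roots of unity of at most that degree. The nonzero eigenvalues $\lambda$ generate
a finitely generated abelian group whose torsion subgroup is killed by $N$. The
numbers $\lambda^N$ therefore generate a \emph{free} abelian group. From their
multiplicative relations we compute a basis $\mu_1,\ldots,\mu_s$ of this group,
and the expansion of each $\lambda^N$ in that basis.

The Jordan form gives $g^m=\sum_{\lambda\neq0}\lambda^mp_\lambda(m)$, with
$p_\lambda$ matrices over $\Qbar[t]$. This holds for all $m\geq n$, and for all
$m\geq0$ if $g$ is invertible. Substituting $m=Nk$ yields a polynomial map
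$\Phi$ on $\Omega_s$ with $g^{Nk}=\Phi(k,\mu_1^k,\ldots,\mu_s^k)$ for $k\geq1$.
By~\eqref{eq:disc} we have $C_g=\cl{\Phi(\Omega_s)}$, which is irreducible and
computable by elimination. If $g$ is invertible then $I=\Phi(0,1,\ldots,1)\in C_g$.
\end{proof}

\section{Reducing Nested Loops to a Sequence of Single Loops}\label{sec:flat}

A \emph{flat product} over a matrix monoid $M$ is a set $g_1^*\cdots g_k^*$ with
$g_1,\ldots,g_k\in M$. Fix a number field $\K$. We begin with invertible
matrices. The next lemma does not assume finite generation, which will spare us
from looking for generators when we apply it.

\begin{lemma}\label{lem:group}
Let $\Gamma$ be any submonoid of $\GL_r(\K)$. Then $G=\cl\Gamma\cap\GL_r(\Cx)$
is a group, and it lies in the closure of a flat product over $\Gamma$.
\end{lemma}
\begin{proof}
The set $G$ is a monoid. For $g\in G$, the chain
$G\supseteq gG\supseteq g^2G\supseteq\cdots$ of closed subsets of $\GL_r(\Cx)$
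stabilises. Hence $gG=G$ and $g^{-1}\in G$.

Take $N$ from Lemma~\ref{lem:loop} for dimension $r$. Among the irreducible
varieties $\cl{C_{g_1}\cdots C_{g_k}}$, with $k\geq1$ and $g_i\in\Gamma$, choose
one of largest dimension and call it $H$. For $g\in\Gamma$, the variety
$\cl{HC_g}$ has the same form, and it contains $H$ and $C_g$ because both contain
$I$. So it equals $H$, and $g^N\in H$. By continuity, $g^N\in H$ for every
$g\in G$.

For $\xi$ in the Lie algebra of $G$ it follows that
$\exp(\xi)=\exp(\xi/N)^N\in H$. Thus $H$ contains a Euclidean neighbourhood of
$I$ in $G^\circ$, and therefore all of $G^\circ$. The finitely many cosets of
$G^\circ$ are open in $G$, so they have representatives $c_1,\ldots,c_m$ in the
dense subset $\Gamma$. Hence
$G\subseteq\bigcup_ic_iH\subseteq\cl{c_1^*\cdots c_m^*(g_1^N)^*\cdots(g_k^N)^*}$.
\end{proof}

We now allow singular matrices.

\begin{theorem}\label{thm:flat}
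Let $M$ be the monoid generated by a finite set $\Sigma\subseteq\K^{n\times n}$.
Then some flat product over $M$ is dense in $M$.
\end{theorem}
\begin{proof}
Assume without loss of generality that $I\in\Sigma$. Call a set of matrices
\emph{covered} if it lies in the closure of a flat product over $M$. Finite
subsets of $M$ are covered. Subsets, closures and finite products of covered
sets are covered. So are finite unions, because every flat product contains $I$.
Suppose, for a contradiction, that $M$ is not covered.

A \emph{closed ideal} is a set $J\subseteq M$, possibly empty, with
$MJM\subseteq J$ and $J=M\cap\cl J$. By the descending chain condition, there is
a minimal closed ideal $J$ such that $M\setminus J$ is covered ($J=M$ is a
candidate). By minimality,
\begin{equation}\label{eq:min}
  \text{if $\emptyset\neq D\subseteq J$ and $J\setminus D$ is a closed ideal,
  then $D$ is not covered.}
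\end{equation}
Since $J$ is not covered, it is infinite. Let $r\geq1$ be the largest rank of an
element of $J$. We introduce two covered subsets $Y$ and $F$ of $J$.

Put $X=(M\setminus J)\cup\{I\}$ and $Y=J\cap X\Sigma X$. Then $Y$ is covered, and
\emph{every element of $J$ is a nonempty product of elements of $Y$}. To see
this, write the element as a nonempty word over $\Sigma$. Repeatedly cut off the
shortest nonempty prefix whose value is in $J$, for as long as there is one.
Each piece has its value in $J\cap X\Sigma$. The remainder has its value in $X$,
and we attach it to the last piece.

Next, for $v\in J$ consider the closed set of pairs of matrices
$\{(a,b):\rk(avb)<r\}$. By the descending chain condition, the intersection of
these sets over $v\in J$ equals the intersection over some finite $F\subseteq J$.
Thus, for all $a,b\in M$ and $v\in J$,
\begin{equation}\label{eq:swap}
  \rk(avb)=r\quad\Longrightarrow\quad\rk(afb)=r\ \text{ for some }f\in F.
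\end{equation}

\emph{Step 1: some $h\in J$ of rank $r$ maps its image $U$ onto itself.}
The elements of $J$ of rank less than $r$ form a closed ideal.
By~\eqref{eq:min}, those of rank $r$ do not all lie in the covered set
$Y\cup Y^2\cup\cdots\cup Y^{|F|}$. So some product of more than $|F|$ elements
of $Y$ has rank $r$. By~\eqref{eq:swap} we can replace its factors, one at a
time, by elements of $F$ while keeping the rank equal to $r$. Some $f\in F$ now
occurs twice, so $\rk(fuf)=r$ for some $u\in M$. Put $h=fu$ and $U=\im f$. Then
$hU\subseteq\im h\subseteq U$ and $\dim hU=r\geq\dim U$, so $hU=\im h=U$.

Let $\Gamma=\{m|_U:m\in M,\ mU=U\}$. In a basis of $U$ consisting of columns of
$h$, this is a submonoid of $\GL_r(\K)$. Apply Lemma~\ref{lem:group}, and lift
the resulting elements of $\Gamma$ to $M$. We obtain a group $G\supseteq\Gamma$
and a flat product $P$ over $M$, whose elements preserve $U$, such that
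$G\subseteq\cl{\{p|_U:p\in P\}}$.

\emph{Step 2: a set that violates~\eqref{eq:min}.} Let
\[
  D=\{w\in J:\rk(hawbh)=r\text{ for some }a,b\in M\}.
\]
It contains $h$. The set $J\setminus D$ is defined in $J$ by the conditions
$\rk(hawbh)<r$ for all $a,b\in M$, so it is a closed ideal. We reach a
contradiction by proving that
\begin{equation}\label{eq:cover}
  D\subseteq\cl{Y\,F\,P\,h\,F\,Y}.
\end{equation}

Let $w\in D$, with witnesses $a,b$, and write $w=y_1\cdots y_\ell$ with
$y_i\in Y$. The matrices $w$, $y_1$ and $y_\ell$ all have rank $r$, so
$\im w=\im y_1$ and $\ker w=\ker y_\ell$. Since $wbh$ and $haw$ have rank $r$ and
$h$ is bijective on $U=\im h$, the products
\[
  wbh^2=y_1\,(y_2\cdots y_\ell\,bh)\,h
  \qquad\text{and}\qquad
  h^2aw=h\,(ha\,y_1\cdots y_{\ell-1})\,y_\ell
\]
also have rank $r$. The bracketed factors lie in $J$, so~\eqref{eq:swap} provides
$f,f'\in F$ with $\rk(y_1fh)=\rk(hf'y_\ell)=r$. Hence $y_1f$ maps $U$ bijectively
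onto $\im w$, and $hf'y_\ell$ maps $\Cx^n$ onto $U$ with kernel $\ker w$. It
follows that
\begin{equation}\label{eq:factor}
  w=(y_1f)|_U\circ\gamma\circ(hf'y_\ell)\qquad\text{for some }\gamma\in\GL(U).
\end{equation}
Multiplying by $ha$ on the left and by $b$ on the right gives an identity between
endomorphisms of $U$:
\[
  (hawb)|_U=(hay_1f)|_U\circ\gamma\circ(hf'y_\ell b)|_U .
\]
The left-hand side is invertible because $\rk(hawbh)=r$. So all three
restrictions are invertible, and they belong to $\Gamma$. Since $G$ is a group,
$\gamma\in G\subseteq\cl{\{p|_U:p\in P\}}$. The right-hand side
of~\eqref{eq:factor} is linear in $\gamma$, so $w\in\cl{y_1f\,P\,hf'y_\ell}$.
This proves~\eqref{eq:cover}.
\end{proof}

None of the objects in this proof has to be computed. The whole algorithm is as
follows.

\begin{algorithm}[ht]
\Input{a finite set $\Sigma\subseteq\Qbar^{n\times n}$, generating a monoid $M$}
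let $g_1,g_2,\ldots$ be an effective listing of $M$ in which each element occurs
infinitely often\;
$Z:=\{I\}$;\quad $i:=0$\;
\While{$\sigma Z\not\subseteq Z$ for some $\sigma\in\Sigma$}{
  $i:=i+1$;\quad $Z:=\cl{Z\cdot\cl{g_i^*}}$\;
}
\Output{$Z$}
\caption{Monoid closure}\label{alg:closure}
\end{algorithm}

\begin{proposition}\label{prop:closure}
Algorithm~\ref{alg:closure} halts on every input and returns $\cl M$.
\end{proposition}
\begin{proof}
For the listing, take the products of at most $j$ generators for
$j=1,2,\ldots$ in turn. Each step is effective by Lemma~\ref{lem:loop} and
elimination. After $i$ rounds $Z=\cl{g_1^*\cdots g_i^*}$, so
$I\in Z\subseteq\cl M$. On exit $Z$ is stable under $\Sigma$, so it contains $M$
and equals $\cl M$.

The entries of $\Sigma$ generate a number field, so Theorem~\ref{thm:flat} gives
a dense flat product $m_1^*\cdots m_k^*$. For large $i$, the sequence
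$m_1,\ldots,m_k$ is a subsequence of $g_1,\ldots,g_i$, and hence
$m_1^*\cdots m_k^*\subseteq g_1^*\cdots g_i^*$. If the algorithm gets that far,
then $Z=\cl M$ and it exits.
\end{proof}

\section{Reducing Hybrid Automata to Matrix Monoids}\label{sec:reduction}

It remains to record the location in the state vector.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=|Q|(d+1)$, and view $\Cx^n$ as having one block $\Cx^{d+1}$ for each
location. For $x\in\Cx^d$, let $\iota_q(x)$ be the vector with $(x,1)$ in block
$q$ and zeros elsewhere. The maps $\iota_q$ identify $\Cx^d$ with pairwise
disjoint affine subspaces that avoid $0$. For a $d\times d$ matrix $B$, let
$[p,B,q]$ be the $n\times n$ matrix that sends block $p$ to block $q$ by
$\diag(B,1)$ and annihilates the other blocks. It maps $\iota_p(x)$ to
$\iota_q(Bx)$, and $\iota_{p'}(x)$ to $0$ for $p'\neq p$.

Let $M'$ be the monoid generated by the matrices $[p,B,q]$ for $(p,B,q)\in E$
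and $[q,e^{A_qt},q]$ for $q\in Q$ and $t\geq0$. Put $W=\bigcup_q\iota_q(T_q)$.
The definition of the collecting semantics gives
$M'W\cup\{0\}=\bigcup_q\iota_q(S_q)\cup\{0\}$. Taking closures, we obtain
\begin{equation}\label{eq:answer}
  \cl{S_q}=\iota_q^{-1}\Bigl(\,\cl{\cl{M'}\cdot\cl W}\,\Bigr).
\end{equation}

Let $B_q$ be the matrix that Lemma~\ref{lem:flow} computes from $A_q$. Define $M$
like $M'$, but with the single generator $[q,B_q,q]$ in place of the family
$[q,e^{A_qt},q]$. The map $B\mapsto[q,B,q]$ is polynomial and multiplicative. By
Lemma~\ref{lem:flow}, each of the closed monoids $\cl M$ and $\cl{M'}$ therefore
contains the generators of both $M$ and $M'$. Hence $\cl{M'}=\cl M$, which is
computable by Proposition~\ref{prop:closure}.

Real radicals give the ideals $\mathbf I(T_q)$, and so the variety $\cl W$.
Elimination applied to~\eqref{eq:answer} then gives generators of the vanishing
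ideal of $\cl{S_q}$. Their real and imaginary parts generate $\mathbf I(S_q)$.
\end{proof}

\end{document}
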